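\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\GL{\operatorname{GL}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Lie{\operatorname{Lie}}
\def\Tr{\operatorname{Tr}}
\def\ad{\operatorname{ad}}
\def\vin{\operatorname{in}}
\def\vout{\operatorname{out}}
\def\ov{\overline}
\def\mc#1{\mathcal{#1}}
\def\bM{\mathbf{M}}
\def\bMM{\mathbf{M}^{\circ}}
\def\bMss{\mathbf{M}^{\mathrm{ss}}}
\def\GIT{/\hspace{-3pt}/}
\def\MM{\mathcal{M}}
\def\M{\mathfrak{M}}

\begin{document}
\title[Local geometry of multiplicative quiver varieties]
{Monodromy and the Local Geometry of Multiplicative Quiver Varieties}
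\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamakawa proved that a multiplicative quiver variety and the corresponding
quiver variety are complex analytically isomorphic near their nilpotent
subvarieties, by a map which is symplectic on the stable loci. We give a short
proof which uses neither the quasi-Hamiltonian axioms nor a Darboux theorem.
The monodromy of one Fuchsian system gives a change of variables, by convergent
noncommutative power series, which turns the multiplicative preprojective
relation into the exponential of the additive one. Substituting $y+dy$ into
this identity and taking a trace shows that the symplectic forms correspond.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{1}

This note gives an elementary proof of Yamakawa's comparison theorem for quiver
varieties and their multiplicative analogues.

We begin with the two objects being compared. Let $(I,\Omega)$ be a finite
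quiver, let $H=\Omega\sqcup\ov\Omega$ be the ordered set of arrows of its
double, and let $\epsilon$ be $1$ on $\Omega$ and $-1$ on $\ov\Omega$. For a
representation $x=(x_h)_{h\in H}$ on an $I$-graded vector space $V$, put
\begin{equation}\label{eq:relations}
\mu(x):=\sum_{h\in H}\epsilon(h)\,x_hx_{\ov h},\qquad
\Phi(x):=\prod^{<}_{h\in H}(1+x_hx_{\ov h})^{\epsilon(h)} .
\end{equation}
The $\theta$-semistable solutions of the preprojective relation $\mu=0$ have as
their moduli space Nakajima's quiver variety $\M_\theta(V)$ \cite{Nak}. The
multiplicative preprojective relation $\Phi=1$ of Crawley-Boevey and Shaw
\cite{CS} gives in the same way the multiplicative quiver variety
$\MM_\theta(V)$. Both stable loci are symplectic, the second by work of Van den
Bergh \cite{V-poi,V-ham}. Each variety has a projective morphism $\pi$ to its
version with $\theta=0$, and $\pi^{-1}([0])$ is called the nilpotent subvariety.

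We prove the main theorem of \cite{Yam}, in the sharper form given in \S3.3 of
that paper.

\begin{theorem}[Yamakawa {\cite[Theorem 1.1]{Yam}}]\label{main}
There are open neighborhoods $U\subset\MM_0(V)$ and $U'\subset\M_0(V)$ of $[0]$
and, for every stability parameter $\theta$, a commutative diagram
\[
\begin{CD}
\MM_\theta(V)\supset @.\,\pi^{-1}(U) @>{\tilde f}>> \pi^{-1}(U')\, @.\subset\M_\theta(V)\\
@. @V{\pi}VV @VV{\pi}V @.\\
@. U @>{f}>> U' @.
\end{CD}
\]
with the following properties.
\begin{enumerate}
\item[\rm (i)] $f([0])=[0]$.
\item[\rm (ii)] $f$ and $\tilde f$ are isomorphisms of complex spaces.
\item[\rm (iii)] $\tilde f$ restricts to a symplectomorphism of the stable loci.
\item[\rm (iv)] If $x$ and $y$ have closed orbits and $f([x])=[y]$, then their
stabilizers are conjugate.
\end{enumerate}
\end{theorem}

The proof in \cite{Yam} starts from Van den Bergh's quasi-Hamiltonian structure.
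It converts this into a Hamiltonian structure by a lemma of
Alekseev-Malkin-Meinrenken \cite{AMM}, applies an equivariant Darboux theorem
for a maximal compact subgroup, and passes to the complex group using
Sjamaar's extension results and a gradient flow \cite{Sja}. Kaplan and Schedler
\cite{KS} later described the formal neighborhood of every point of a
multiplicative quiver variety by means of 2-Calabi-Yau algebras.

Our proof needs none of these tools. We write down noncommutative power series
$F=(F_h)$, with linear part the identity, such that
\begin{equation}\label{eq:key}
\Phi(F(y))=e^{\mu(y)} .
\end{equation}
This identity matches the two relations. It also matches the two symplectic
forms, because it remains valid when the $y_h$ are matrices of differential
forms, and the symplectic forms can be read off from the degree two parts of
$\mu(y+dy)$ and $\Phi(x+dx)$. Beyond standard facts on linear differential
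equations and invariant theory, we quote only that good quotients remain
categorical quotients in the analytic category. Any proof needs such a
statement in order to descend to the quotients.

Several ideas here have earlier sources. Monodromy was used to compare additive
and multiplicative moduli spaces by Hitchin \cite{Hit} and Boalch \cite{Boa},
and to compare completed algebras by Etingof-Oblomkov-Rains \cite[\S7]{EOR}. The
closest work is Crawley-Boevey's monodromy functor for arbitrary quivers
\cite{Cra}. Our $F$ is essentially that functor on trivial bundles, written in
power series; moduli spaces and symplectic forms are not considered in
\cite{Cra}. The principle that a noncommutative symplectic or Poisson structure
is determined by its moment map appears, in various forms, in
\cite{CEG,MT,Nae}. Lemma~\ref{lem:trace} is an explicit version of it for Van
den Bergh's form, in the spirit of Goldman's cup product formula \cite{Gol}.
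This lemma and the Taylor series argument of Lemma~\ref{lem:extend} are what
turn the monodromy construction into a proof of Theorem~\ref{main}.

Here is the plan.
\begin{itemize}
\item \S\ref{2} contains the definitions and the facts about quotients.
\item In \S\ref{3} we construct $F$ and compare the 2-forms.
\item In \S\ref{4} we extend $F$ to a saturated neighborhood and prove
Theorem~\ref{main}.
\end{itemize}

\section{Preliminaries}\label{2}

\subsection{Notation and convention}

We keep the conventions of \cite{Yam}. Loops and multiple arrows are allowed,
and varieties need not be reduced. Open sets refer to the classical topology.

\begin{itemize}
\item $\vout(h)$, $\vin(h)$, $\ov h$ --- the source, target and reverse of
$h\in H$.
\item $V=\bigoplus_{i\in I}V_i$ --- a non-zero finite dimensional graded vector
space over $\C$.
\item $\bM:=\bigoplus_{h\in H}\Hom(V_{\vout(h)},V_{\vin(h)})$. We regard each
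$x_h$ as an element of $\End V$, so that \eqref{eq:relations} collects the
relations at all vertices into one block diagonal matrix.
\item $\bMM\subset\bM$ --- the set where all $1+x_hx_{\ov h}$ are invertible.
\item $G:=\prod_i\GL(V_i)$, acting on $\bM$ by conjugation, and
$\varphi\colon\bM\to\bM\GIT G$ --- the affine quotient.
\item $\|x\|:=\max_h\|x_h\|$, for a fixed operator norm on $\End V$. A
\emph{ball} is an open ball in $\bM$ centered at $0$.
\end{itemize}
Banach algebras are complex and unital, with $\|1\|=1$.

\subsection{Quiver variety and multiplicative quiver variety}

Let $\theta\in\Q^I$ satisfy $\theta\cdot\dim V=0$. A point $x\in\bM$ is
\emph{$\theta$-semistable} if $\theta\cdot\dim S\le0$ for all $x$-invariant
graded subspaces $S\subset V$, and \emph{$\theta$-stable} if moreover equality
occurs only for $S=0,V$ \cite{King}. Writing $\bMss_\theta$ for the semistable
locus, the two varieties are the good quotients
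\[
\M_\theta(V):=\bigl(\mu^{-1}(0)\cap\bMss_\theta\bigr)\GIT G,\qquad
\MM_\theta(V):=\bigl(\Phi^{-1}(1)\cap\bMss_\theta\bigr)\GIT G .
\]

For $x\in\bMM$ put $g_h:=1+x_hx_{\ov h}$ and
$\Phi_h:=\prod^<_{h'<h}g_{h'}^{\epsilon(h')}$. Consider the $G$-invariant
2-forms
\begin{align*}
\omega&:=\frac12\sum_{h\in H}\epsilon(h)\Tr dx_h\wedge dx_{\ov h},\\
\varpi&:=\frac12\sum_{h\in H}\epsilon(h)\Tr g_h^{-1}dx_h\wedge dx_{\ov h}
+\frac12\sum_{h\in H}\Tr\Phi_h^{-1}d\Phi_h\wedge
d\bigl(g_h^{\epsilon(h)}\bigr)g_h^{-\epsilon(h)} .
\end{align*}
The second is the form of \cite[\S3.1]{Yam}. (The product $\Phi_h$ is taken
there only over arrows with the same target as $h$; the other factors are the
identity on $V_{\vin(h)}$ and do not affect the trace.) The stable parts of
$\mu^{-1}(0)$ and $\Phi^{-1}(1)$ are smooth and submerse onto the stable loci of
$\M_\theta(V)$ and $\MM_\theta(V)$. By definition, the symplectic forms in
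Theorem~\ref{main} are those whose pull-backs are the restrictions of $\omega$
and $\varpi$.

\subsection{Analytic quotients}

The following general fact is \cite[Proposition 5.5]{Sim}; see also \cite{Lun}
and \cite[\S2]{Tod}.

\begin{proposition}\label{prop:quot}
Let $p\colon Z\to Y$ be a good quotient of a $\C$-scheme of finite type by a
reductive group, and let $O\subset Y^{\rm an}$ be open. Then every invariant
holomorphic map from $p^{-1}(O)$ to a complex space factors uniquely through
a holomorphic map on $O$.
\end{proposition}

A \emph{saturated neighborhood} is a set $\varphi^{-1}(O)$, where $O$ is an open
neighborhood of $\varphi(0)$. It contains the closure of each of its orbits.
The next lemma is well known; we recall its proof by minimal vectors \cite{KN}.

\begin{lemma}\label{lem:sat}
For every ball $B$, the set $G\cdot B$ contains a saturated neighborhood.
\end{lemma}

\begin{proof}
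Let $p_j$ be finitely many homogeneous generators of $\C[\bM]^G$, of degrees
$d_j>0$, and put $\nu:=\max_j|p_j|^{1/d_j}$ (zero if there are none). Recall that
$\nu(x)=0$ if and only if $0\in\ov{G\cdot x}$. So on the closed cone
\[
K:=\{\,x\mid \|g\cdot x\|\ge\|x\|\text{ for all }g\in G\,\}
\]
the function $\nu$ vanishes only at $0$. By compactness and homogeneity,
$\|x\|\le c\,\nu(x)$ on $K$ for some $c>0$. For any $x\in\bM$, a point of least
norm in $\ov{G\cdot x}$ lies in $K$, and so has norm at most $c\,\nu(x)$. If
$c\,\nu(x)$ is less than the radius of $B$, then $\ov{G\cdot x}$ meets $B$, and
hence so does $G\cdot x$. This inequality defines a saturated neighborhood.
\end{proof}

\section{Monodromy map}\label{3}

\subsection{A Fuchsian system}

The following lemma is the classical computation of the monodromy of a Fuchsian
system with small residues. We include the proof because we need it in a Banach
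algebra.

\begin{lemma}\label{lem:fuchs}
Let $X_1,\dots,X_n$ be elements of a Banach algebra with $\sum\|X_k\|\le1$.
Then the algebra contains invertible elements $u_1,\dots,u_n$ such that
\[
(u_1e^{X_1}u_1^{-1})\cdots(u_ne^{X_n}u_n^{-1})=e^{X_1+\dots+X_n}.
\]
\end{lemma}

\begin{proof}
First let $\|A\|\le1/4$, and let $C(z)=\sum_{m\ge0}C_mz^m$ be holomorphic near
$0$. We claim that $W'=W(A/z+C)$ has a solution $z^AY(z)$, where
$Y=\sum Y_mz^m$ converges near $0$ and $Y_0=1$. The equation reads
\[
(m+\ad A)\,Y_m=\sum_{j<m}Y_j\,C_{m-1-j}\qquad(m\ge1),
\]
and $m+\ad A$ has an inverse of norm at most $2$. If $\rho>0$ is so small that
$2\sum\|C_m\|\rho^{m+1}\le1$, induction gives $\|Y_m\|\le\rho^{-m}$. This proves
the claim.

Now put $A_k:=X_k/(2\pi\sqrt{-1})$ and consider
\[
W'=W\sum_{k=1}^n\frac{A_k}{z-k}\qquad\text{on }\C\setminus\{1,\dots,n\}.
\]
As for matrices, invertible solutions continue along paths and stay invertible,
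and any two differ by a constant left factor. The claim, applied in the
coordinates $z-k$ and $1/z$, gives invertible solutions
\[
W_k=(z-k)^{A_k}Y^{(k)}(z-k)\ \text{ near }k,\qquad
W_\infty=z^{A_1+\dots+A_n}Y^{(\infty)}(1/z)\ \text{ near }\infty .
\]
Take a base point on a large counterclockwise circle $\gamma$. Choose the usual
loops $\gamma_k$, which run along a path toward $k$, turn once counterclockwise
around $k$ and return, so that $\gamma$ is homotopic to $\gamma_1$ followed by
$\gamma_2,\dots,\gamma_n$. Along the path toward $k$, the solution $W_\infty$
continues to $u_kW_k$ for some invertible $u_k$. Hence continuation along
$\gamma_k$ multiplies $W_\infty$ on the left by $u_ke^{X_k}u_k^{-1}$.
Continuation along $\gamma$ multiplies it on the left by $e^{X_1+\dots+X_n}$.
Comparing the two gives the lemma.
\end{proof}

\subsection{Change of variables}

Fix $r>0$ with $|H|r^2\le1$. Let $\mc A$ be the Banach algebra of series
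$\sum_wc_ww$, where $w$ runs over the words in noncommuting letters $t_h$
$(h\in H)$, with finite norm $\sum_w|c_w|r^{\operatorname{length}(w)}$. If
$a=(a_h)$ is a family in any Banach algebra with $\|a_h\|\le r$, then
$t_h\mapsto a_h$ defines a continuous homomorphism $P\mapsto P(a)$ on $\mc A$.
We use the formulas \eqref{eq:relations} for families in any algebra.

Let $\mc A_0\subset\mc A$ be the closed unital subalgebra generated by the
elements $X_h:=\epsilon(h)t_ht_{\ov h}$. Lemma~\ref{lem:fuchs}, applied in
$\mc A_0$, gives invertible $u_h\in\mc A_0$ with
\begin{equation}\label{eq:mono}
\prod^<_{h\in H}u_he^{X_h}u_h^{-1}=e^{\mu(t)} .
\end{equation}
After multiplying by scalars we may assume that each $u_h$ has constant term
$1$. Put $E(z):=(e^z-1)/z$, an entire function, and define
\[
F_h:=u_h\,E(t_ht_{\ov h})\,t_h\,u_{\ov h}^{-1},\qquad
F_{\ov h}:=u_{\ov h}\,t_{\ov h}\,u_h^{-1}\qquad(h\in\Omega).
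\]
Multiplying these in both orders gives
$1+F_hF_{\ov h}=u_h\exp(t_ht_{\ov h})u_h^{-1}$ for every $h\in H$. These elements
are invertible, and \eqref{eq:mono} becomes
\begin{equation}\label{eq:univ}
\Phi(F)=e^{\mu(t)}\qquad\text{in }\mc A .
\end{equation}

Let $B\subset\bM$ be the ball of radius $r$. For $y\in B$ the matrices
$u_h(y)^{\pm1}$ are block diagonal, since $u_h^{\pm1}\in\mc A_0$. So
$F(y):=(F_h(y))$ lies in $\bM$, and we have obtained the following.

\begin{proposition}\label{prop:F}
$F\colon B\to\bMM$ is holomorphic and satisfies $\Phi\circ F=e^\mu$, $F(0)=0$ and
$d_0F=\mathrm{id}$. Its homogeneous Taylor components are noncommutative
polynomials, and hence are $G$-equivariant.
\end{proposition}

\subsection{Comparison of the 2-forms}

For a finite dimensional vector space $T$, let
$\mc E:=\End V\otimes\bigwedge T^*$ be the algebra of matrix-valued forms on $T$.
We write $a_k$ for the part of $a\in\mc E$ of degree $k$. The element $a$ is
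invertible exactly when $a_0$ is, and in that case we define
\[
\tau(a):=\Tr(a_0^{-1}a_2)\in{\textstyle\bigwedge^2}T^* .
\]
From $(ab)_2=a_2b_0+a_1b_1+a_0b_2$ we get
\begin{equation}\label{eq:cocycle}
\tau(ab)=\tau(a)+\tau(b)+\Tr\bigl(a_0^{-1}a_1\wedge b_1b_0^{-1}\bigr).
\end{equation}
For $b=a^{-1}$ the last term is $-\Tr(\alpha\wedge\alpha)=0$, where
$\alpha=a_0^{-1}a_1$. Thus $\tau(a^{-1})=-\tau(a)$.

\begin{lemma}\label{lem:trace}
Let $x\in\bMM$ and let $\xi\colon T\to\bM$ be linear. Let $\hat x=(\hat x_h)$ be
any family in $\mc E$ with $(\hat x_h)_0=x_h$ and $(\hat x_h)_1=\xi_h$. Then
\[
\tau(\Phi(\hat x))=2\,\xi^*\varpi_x .
\]
\end{lemma}

\begin{proof}
Put $\hat g_h:=1+\hat x_h\hat x_{\ov h}$. By the Leibniz rule, the parts of degree
$0$ and $1$ of a product of factors $\hat g_h^{\pm1}$ are the value at $x$ of the
corresponding product of the $g_h^{\pm1}$ and its differential along $\xi$. So
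repeated use of \eqref{eq:cocycle} gives
\[
\tau(\Phi(\hat x))=\sum_h\epsilon(h)\,\tau(\hat g_h)
+\xi^*\sum_h\Tr\Phi_h^{-1}d\Phi_h\wedge
d\bigl(g_h^{\epsilon(h)}\bigr)g_h^{-\epsilon(h)} .
\]
With $\eta_h:=(\hat x_h)_2$ we have
\[
\tau(\hat g_h)=\Tr g_h^{-1}\xi_h\wedge\xi_{\ov h}
+\Tr\eta_h\,x_{\ov h}\,g_h^{-1}+\Tr\eta_{\ov h}\,g_h^{-1}x_h .
\]
In $\sum_h\epsilon(h)\tau(\hat g_h)$ the form $\eta_h$ therefore contributes
$\epsilon(h)\Tr\eta_h(x_{\ov h}\,g_h^{-1}-g_{\ov h}^{-1}x_{\ov h})$. This is zero
because $g_{\ov h}\,x_{\ov h}=x_{\ov h}\,g_h$. The remaining terms are those in
the definition of $2\varpi$.
\end{proof}

\begin{proposition}\label{prop:form}
For every $y\in B$, the forms $F^*\varpi$ and $\omega$ agree on $\Ker d_y\mu$.
\end{proposition}

\begin{proof}
Take $T:=\Ker d_y\mu$ and $\hat y_h:=y_h+dy_h|_T\in\mc E$. Choose a basis $(e^j)$
of $T^*$ and give $\mc E$ the Banach algebra norm
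$\|\sum_Ja_Je^J\|:=\sum_J\delta^{|J|}\|a_J\|$. For small $\delta>0$ we have
$\|\hat y_h\|<r$, so we may evaluate \eqref{eq:univ} at $\hat y$:
\[
\Phi(F(\hat y))=e^m,\qquad\text{where }m:=\mu(\hat y).
\]
We apply $\tau$ to both sides. The parts of $F(\hat y)$ of degree $0$ and $1$ are
$F(y)$ and $d_yF|_T$. So the left side gives $2F^*\varpi|_T$, by
Lemma~\ref{lem:trace}. On the right side $m_1=d_y\mu|_T=0$, so that
$(m^k)_2=\sum_{j<k}m_0^{\,j}\,m_2\,m_0^{k-1-j}$ and
\begin{align*}
\tau(e^m)&=\sum_{k\ge1}\frac{k}{k!}\Tr\bigl(e^{-m_0}m_0^{k-1}m_2\bigr)=\Tr m_2\\
&=\sum_h\epsilon(h)\Tr dy_h\wedge dy_{\ov h}\big|_T=2\,\omega|_T .\qedhere
\end{align*}
\end{proof}

\section{Neighborhood of the nilpotent subvariety}\label{4}

\subsection{Extension to a saturated neighborhood}

\begin{lemma}\label{lem:extend}
There are saturated neighborhoods $\mc U'\subset G\cdot B$ and $\mc U$, and a
$G$-equivariant biholomorphic map $\mc U'\to\mc U$ which agrees with $F$ on
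$\mc U'\cap B$. We denote it again by $F$. For $y\in\mc U'$, the points $y$ and
$F(y)$ have the same invariant graded subspaces.
\end{lemma}

\begin{proof}
By the inverse function theorem, the germ of $F$ at $0$ has an inverse
$\check F$, holomorphic on some ball $\check B$. The germ $F$ commutes with each
$g\in G$, hence so does the germ $\check F$. Thus the homogeneous Taylor
components of both maps are equivariant. The two Taylor series converge locally
uniformly on $B$ and $\check B$ respectively, and therefore on all translates
of these balls. Their sums extend $F$ and $\check F$ to equivariant holomorphic
maps on $G\cdot B$ and $G\cdot\check B$.

On a small ball $B_1\subset B\cap\check B$, both $\check F\circ F$ and
$F\circ\check F$ are defined and equal to the identity. By equivariance the same
holds on $G\cdot B_1$, which contains a saturated neighborhood
$N=\varphi^{-1}(O)$ by Lemma~\ref{lem:sat}. So $F$ and $\check F$ are mutually
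inverse maps between
\[
\mc U':=\{\,y\in N\mid F(y)\in N\,\}\quad\text{and}\quad
\mc U:=\{\,x\in N\mid\check F(x)\in N\,\}.
\]
These are saturated neighborhoods, because $\varphi\circ F$ and
$\varphi\circ\check F$ factor through holomorphic maps on $O$ by
Proposition~\ref{prop:quot}.

Finally let $S\subset V$ be a graded subspace, and let $\lambda(s)\in G$ act by
$s\in\C^\times$ on $S$ and by $1$ on a graded complement. The linear subspace
$\bM_S\subset\bM$ of points leaving $S$ invariant consists exactly of those $x$
for which $\lim_{s\to0}\lambda(s)\cdot x$ exists. Hence every equivariant
polynomial map preserves $\bM_S$. Summing the Taylor series, we see that $F$ and
$\check F$ preserve it too.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\mc U'\subset G\cdot B$, equivariance shows that $\mc U\subset\bMM$ and
that the identities of Propositions~\ref{prop:F} and~\ref{prop:form} hold on all
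of $\mc U'$. In particular
\[
\Phi\circ F-1=\mu\cdot E(\mu)\qquad\text{on }\mc U'.
\]
The matrix $E(\mu)$ is invertible there, because the eigenvalues of $\mu$ have
absolute value at most $|H|r^2\le1$. So the entries of $\Phi\circ F-1$ and those
of $\mu$ generate the same ideal sheaf. By Lemma~\ref{lem:extend}, $F$ and its
inverse preserve $\theta$-semistability and $\theta$-stability. Hence, for every
$\theta$, the map $F^{-1}$ restricts to an equivariant isomorphism of complex
spaces
\begin{equation}\label{eq:iso}
\mc U\cap\Phi^{-1}(1)\cap\bMss_\theta\ \xrightarrow{\ \sim\ }\
\mc U'\cap\mu^{-1}(0)\cap\bMss_\theta ,
\end{equation}
which matches the stable points.

Let $U\subset\MM_0(V)$ and $U'\subset\M_0(V)$ be the preimages of the open sets
$\varphi(\mc U)$ and $\varphi(\mc U')$ under the natural maps to $\bM\GIT G$. As
$\mc U$ and $\mc U'$ are saturated, the two sides of \eqref{eq:iso} are the full
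preimages of $\pi^{-1}(U)$ and $\pi^{-1}(U')$ under the quotient maps. By
Proposition~\ref{prop:quot}, the map \eqref{eq:iso} and its inverse descend. This
gives the isomorphism $\tilde f$ and, for $\theta=0$, the isomorphism $f$. The
diagram commutes by the uniqueness in the same proposition. Since $F(0)=0$, we
have proved (i) and (ii).

The tangent spaces of the stable part of $\mu^{-1}(0)$ lie in $\Ker d\mu$, where
$F^*\varpi=\omega$. This proves (iii).

Let $x$ and $y$ be as in (iv). The point $F^{-1}(x)$ represents $[y]$ and has the
same stabilizer as $x$. Its orbit is closed in $\mc U'$, and therefore in $\bM$
because $\mc U'$ is saturated. A fiber of the quotient map contains only one
closed orbit, so $F^{-1}(x)\in G\cdot y$. This proves (iv).
\end{proof}

\begin{remark}
The series $F$ does not depend on $V$ or $\theta$. It also compares the deformed
relations. If $\zeta\in\C^I$ is a central element of $\Lie G$ with all
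$|\zeta_i|\le1$, then
$\Phi\circ F-e^\zeta=e^\zeta(\mu-\zeta)E(\mu-\zeta)$, and the last factor is
invertible on $\mc U'$. The same proof then identifies the parts of the
quotients of $\Phi^{-1}(e^\zeta)\cap\bMss_\theta$ and
$\mu^{-1}(\zeta)\cap\bMss_\theta$ lying over $\varphi(\mc U)$ and
$\varphi(\mc U')$, symplectically on the stable loci.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMM}
A.~Alekseev, A.~Malkin and E.~Meinrenken,
\emph{Lie group valued moment maps},
J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{Boa}
P.~Boalch,
\emph{Symplectic manifolds and isomonodromic deformations},
Adv. Math. \textbf{163} (2001), 137--205.

\bibitem{Cra}
W.~Crawley-Boevey,
\emph{Monodromy for systems of vector bundles and multiplicative preprojective
algebras},
Bull. Lond. Math. Soc. \textbf{45} (2013), 309--317; arXiv:1109.2018.

\bibitem{CEG}
W.~Crawley-Boevey, P.~Etingof and V.~Ginzburg,
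\emph{Noncommutative geometry and quiver algebras},
Adv. Math. \textbf{209} (2007), 274--336.

\bibitem{CS}
W.~Crawley-Boevey and P.~Shaw,
\emph{Multiplicative preprojective algebras, middle convolution and the
Deligne-Simpson problem},
Adv. Math. \textbf{201} (2006), 180--208.

\bibitem{EOR}
P.~Etingof, A.~Oblomkov and E.~Rains,
\emph{Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo
surfaces},
Adv. Math. \textbf{212} (2007), 749--796.

\bibitem{Gol}
W.~M.~Goldman,
\emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Hit}
N.~Hitchin,
\emph{Frobenius manifolds},
in: Gauge theory and symplectic geometry (Montreal, 1995), Kluwer, 1997,
69--112.

\bibitem{KS}
D.~Kaplan and T.~Schedler,
\emph{Multiplicative preprojective algebras are 2-Calabi-Yau},
Algebra Number Theory \textbf{17} (2023), 831--883; arXiv:1905.12025.

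\bibitem{KN}
G.~Kempf and L.~Ness,
\emph{The length of vectors in representation spaces},
in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732},
Springer, 1979, 233--243.

\bibitem{King}
A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Lun}
D.~Luna,
\emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe
r\'eductif},
Ann. Inst. Fourier \textbf{26} (1976), 33--49.

\bibitem{MT}
G.~Massuyeau and V.~Turaev,
\emph{Fox pairings and generalized Dehn twists},
Ann. Inst. Fourier \textbf{63} (2013), 2403--2456.

\bibitem{Nae}
F.~Naef,
\emph{Poisson brackets in Kontsevich's ``Lie World''},
arXiv:1608.08886.

\bibitem{Nak}
H.~Nakajima,
\emph{Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras},
Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{Sim}
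C.~T.~Simpson,
\emph{Moduli of representations of the fundamental group of a smooth projective
variety I},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 47--129.

\bibitem{Sja}
R.~Sjamaar,
\emph{Holomorphic slices, symplectic reduction and multiplicities of
representations},
Ann. of Math. \textbf{141} (1995), 87--129.

\bibitem{Tod}
Y.~Toda,
\emph{Moduli stacks of semistable sheaves and representations of Ext-quivers},
Geom. Topol. \textbf{22} (2018), 3083--3144; arXiv:1710.01841.

\bibitem{V-poi}
M.~Van den Bergh,
\emph{Double Poisson algebras},
Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\bibitem{V-ham}
M.~Van den Bergh,
\emph{Non-commutative quasi-Hamiltonian spaces},
Contemp. Math. \textbf{450} (2008), 273--299.

\bibitem{Yam}
D.~Yamakawa,
\emph{Geometry of multiplicative preprojective algebra},
Int. Math. Res. Pap. (2008), Art. ID rpn008; arXiv:0710.2649.

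\end{thebibliography}

\end{document}
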